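# Schrödinger potentials for arbitrary marginal and conditional moment constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize relative entropy on a finite product of measurable spaces, under any finite family of marginal and conditional moment constraints. If the reference measure is absolutely continuous with respect to a product measure, the optimizer always has measurable Schrödinger potentials on its support. No positivity, compactness, irreducibility or constraint qualification is needed. This covers overlapping marginals and martingale constraints in any dimension and over any number of periods. The proof rests on a new closedness theorem for sum spaces with measurable coefficients.

For two marginals we also characterize the support, which gives a necessary and sufficient optimality condition. For three marginals we show that a product density no longer implies optimality, and we give a sharp tail condition under which it does.

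## 1. Introduction

Backhoff-Veraguas and Pammer [BP, Theorem 4.1 and Corollary 4.3] derive the following structure theorem from weak transport theory. Let $\gamma$ be a probability measure equivalent to $\mu\otimes\nu$. A coupling $\pi$ of $\mu$ and $\nu$ with $H(\pi|\gamma)<\infty$ minimizes $H(\cdot|\gamma)$ if and only if $d\pi/d\gamma=f(x)g(y)$ for measurable $f,g$. This is the theorem we improve.

### 1.1 Setting

Let $X=X_1\times\dots\times X_n$ be a product of measurable spaces. For $e\subseteq[n]=\{1,\dots,n\}$, write $X_e=\prod_{i\in e}X_i$ and $x_e=(x_i)_{i\in e}$. The space $X_\emptyset$ is a point. Functions are real-valued throughout.

Call a probability measure on $X$ **product-dominated** if it is absolutely continuous with respect to some product $m=m_1\otimes\dots\otimes m_n$ of probability measures. Every measure with a Lebesgue density is product-dominated, whatever the zero set of the density.

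Fix sets $e_1,\dots,e_K\subseteq[n]$ and measurable functions $\phi_1,\dots,\phi_K$ on $X$. For a family $u=(u_k)$ of functions $u_k:X_{e_k}\to\mathbb R$, put
$$Tu(x)=\sum_{k=1}^K\phi_k(x)\,u_k(x_{e_k}).$$
Given finite signed measures $\mu_k$ on $X_{e_k}$, let $\mathcal C$ be the set of probability measures $\pi$ on $X$ such that
$$\phi_k\in L^1(\pi),\qquad \int 1_B(x_{e_k})\,\phi_k(x)\,\pi(dx)=\mu_k(B)\quad\text{for all $k$ and all measurable }B\subseteq X_{e_k}.$$
Thus $\phi_k=1$ prescribes a marginal, while $\mu_k=0$ prescribes $E_\pi[\phi_k\mid x_{e_k}]=0$. We assume $\phi_1=1$, which costs nothing because $e_1=\emptyset$ is allowed.

For a reference probability $\gamma$, let $\mathcal C_{\rm fin}=\{\pi\in\mathcal C:H(\pi|\gamma)<\infty\}$. Call $\pi\in\mathcal C_{\rm fin}$ **optimal** if it minimizes $H(\cdot|\gamma)$ over $\mathcal C$. There is at most one optimizer. One exists if $\mathcal C_{\rm fin}\ne\emptyset$ and $\mathcal C$ is closed in total variation [Cs]. Closedness holds, for instance, if each $|\phi_k|$ is bounded by a sum of functions integrable under prescribed marginals.

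### 1.2 Previously known results

Csiszár [Cs] showed that the optimizer dominates every element of $\mathcal C_{\rm fin}$, and that its log-density is a limit of functions $Tu$. The difficulty is to decide whether the limit again has the form $Tu$ with measurable $u$.

**Two marginals.** For $\gamma\ll\mu\otimes\nu$, measurable potentials exist on the support of the optimizer, by work of Borwein–Lewis [BL], Rüschendorf–Thomsen [RT1, RT2] and Föllmer–Gantert [FG]. Measurability can fail for singular $\gamma$. See [N] for an exposition and [BPRS] for a recent approach through weak transport.

**More marginals.** For bounded log-densities, the multi-marginal Schrödinger system is well posed in $L^\infty$ [CL]; see also [DG]. The paper [RT2] also studies sum spaces for multivariate marginals, where all coefficients $\phi_k$ are constant.

**Martingale constraints.** Nutz, Wiesel and Zhao [NWZ] prove closedness of semistatic portfolios for several assets and periods when the measure is *equivalent* to the product of its one-dimensional marginals. For one asset and two dates they prove pointwise closedness on arbitrary sets, without measurability.

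For two dates, integrable or bounded potentials are known under further hypotheses:

- in dimension one, under a support condition, by Nutz and Wiesel [NW];
- in any dimension, under compactness and qualification conditions [CMS, BLS];
- for a compactly supported first marginal, given a feasible density bounded above and away from zero [CXZ].

Dual attainment for irreducible pairs of marginals and regular costs, due to Hasenbichler, Pammer and Schrott, is announced in [BBBL]. For Guyon's joint S&P 500/VIX problem [G], deriving the exponential form from first principles is raised as a question in [NWZ].

I know of no earlier result that covers general constraints $(e_k,\phi_k)$. I also know of none giving measurable potentials for all product-dominated references in the overlapping or multi-period martingale cases.

### 1.3 New results

**Theorem 1 (potentials).** *Let $\gamma$ be product-dominated and let $\pi$ be optimal. Then there are measurable $u_1,\dots,u_K$ and a measurable set $S$, on which every element of $\mathcal C_{\rm fin}$ is concentrated, such that*
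$$\frac{d\pi}{d\gamma}(x)=1_S(x)\exp\Big(\sum_{k=1}^K\phi_k(x)\,u_k(x_{e_k})\Big)\qquad\gamma\text{-a.e.}\tag{1}$$
*In particular, one can take $S=X$ if and only if some element of $\mathcal C_{\rm fin}$ is equivalent to $\gamma$.*

The statement about $S$ is Csiszár's. The existence of the $u_k$ is new. For example, on $S$ the log-density has the following forms.

- For arbitrary overlapping marginals, it is $\sum_k u_k(x_{e_k})$.
- For $\mathbb R^d$-valued martingales with $n$ prescribed marginals, it is
$$\sum_{t\le n} f_t(x_t)+\sum_{t<n}h_t(x_1,\dots,x_t)\cdot(x_{t+1}-x_t).$$
- For the S&P 500/VIX problem, with $L$ the log-contract payoff, it is
$$f_1(s_1)+f_V(v)+f_2(s_2)+h_1(s_1,v)(s_2-s_1)+h_2(s_1,v)\big(L(s_2/s_1)-v^2\big).$$

Theorem 1 follows from a closedness theorem. Call a finitely supported function $\tau:X\to\mathbb R$ a **cycle** if $\sum_x\tau(x)Tu(x)=0$ for every family $u$, measurable or not. Say that $F$ **annihilates** $\tau$ if $\sum_x\tau(x)F(x)=0$.

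**Theorem 2 (closedness).** *Let $\pi$ be product-dominated and $F$ measurable. The following are equivalent.*

1. *$F=Tu$ $\pi$-a.e. for some measurable $u$.*
2. *$Tu^j\to F$ in $\pi$-probability for some measurable families $u^j$.*
3. *There is a measurable $\Gamma$ with $\pi(\Gamma)=1$ such that $F$ annihilates every cycle supported in $\Gamma$.*

*Moreover, if the convergence in 2 holds $\pi$-a.e., there are measurable $\tilde u^j$ converging pointwise to some $u$, with $T\tilde u^j=Tu^j$ and $Tu=F$ $\pi$-a.e.*

For two marginals we can also describe $S$. This extends the full equivalence in [BP] to reference densities with zeros. It is a measurable version of the block-triangular structure known for finite matrices (see [BV]).

**Theorem 3 (two marginals).** *Let $\mathcal C$ be the set of couplings of $\mu$ and $\nu$, and let $\gamma\ll\mu\otimes\nu$. A measure $\pi\in\mathcal C_{\rm fin}$ is optimal if and only if there are measurable $f,g$ and measurable $[0,1]$-valued $a,b$ such that, $\gamma$-a.e.,*
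$$a(x)\le b(y)\qquad\text{and}\qquad\frac{d\pi}{d\gamma}(x,y)=1_{\{a(x)=b(y)\}}\,e^{f(x)+g(y)}.\tag{2}$$

If $\gamma\sim\mu\otimes\nu$, the indicator equals $1$ a.e., because $\int(b-a)\,d(\mu\otimes\nu)=\int(b-a)\,d\pi=0$. This recovers the theorem of [BP].

For more marginals, the converse of Theorem 1 needs an additional hypothesis.

**Theorem 4 (the converse and its limit).**

*(a) Let all $\phi_k=1$. Suppose $\pi\in\mathcal C_{\rm fin}$ satisfies (1) with measurable $u$, and every element of $\mathcal C_{\rm fin}$ is concentrated on $S$. Then $\pi$ is optimal provided that*
$$\liminf_{t\to\infty}\;t\sum_k\mu_k(|u_k|>t)=0.\tag{3}$$

*(b) There are distinct probability measures $\gamma,\pi$ on $\mathbb Z^3$, both with full support and with the same one-dimensional marginals $\mu_1,\mu_2,\mu_3$, such that*
$$\frac{d\pi}{d\gamma}=e^{x_1+x_2+x_3-1/2},\qquad H(\pi|\gamma)<\infty,\qquad \sup_{t>0}\;t\sum_i\mu_i(|x_i|>t)<\infty.$$

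In (b) the optimizer is $\gamma$ itself. Hence the "if" part of the theorem of [BP] fails for three marginals, even when $\gamma\sim\mu_1\otimes\mu_2\otimes\mu_3$. Also, the tail bound $o(1/t)$ in (a) cannot be weakened to $O(1/t)$.

Section 6 shows that product domination cannot be dropped from Theorem 1, and that "measurable" cannot be improved to "integrable". The latter example answers a question of Nutz and Wiesel [NW] in the negative. Theorem 1 makes no integrability claim, so it does not supersede the integrability estimates cited above.

## 2. A reconstruction formula

**Proposition 5.** *Let $m=m_1\otimes\dots\otimes m_n$ be a product probability measure. There are a measurable set $G$ with $m(G)=1$ and linear maps $U_k$, from measurable functions on $X$ to measurable functions on $X_{e_k}$, with these properties.*

*(a) If $F$ annihilates every cycle, then $F=T(U_1F,\dots,U_KF)$ on $G$.*

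*(b) Each value $U_kF(z)$ is a linear combination of finitely many values of $F$. The points and coefficients do not depend on $F$.*

The arguments in [BP, NWZ] freeze one generic point. We freeze an infinite random grid and perform Gaussian elimination on it. The key step, Lemma 6, is modelled on the contraction argument in proofs of the Aldous–Hoover theorem [K], with dimension in place of conditional expectation.

### Step 1: the random linear system

Let $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. On the canonical product space, let $\xi=(\xi_i^j)_{i\in[n],\,j\in\mathbb N_0}$ be independent, with $\xi_i^j\sim m_i$. Put
$$x=(\xi_i^0)_{i\in[n]},\qquad \omega=(\xi_i^j)_{i\in[n],\,j\ge1},\qquad \mathcal G_A=\sigma(\omega,x_A)\quad(A\subseteq[n]).$$
For a multi-index $\alpha\in\mathbb N_0^e$, put
$$\xi^\alpha=(\xi_i^{\alpha_i})_{i\in e}\in X_e,\qquad Z(\alpha)=\{i\in e:\alpha_i=0\}.$$

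Let $V$ be the real vector space whose algebraic basis consists of the countably many symbols $[k,\beta]$, with $k\le K$ and $\beta\in\mathbb N_0^{e_k}$. The symbol $[k,\beta]$ stands for the unknown $u_k(\xi^\beta)$. A random vector in $V$ is called measurable if its coordinates are.

Let $W_A$ be the span of the symbols with $Z(\beta)=A$. Then $V=\bigoplus_AW_A$. Let $p_A$ be the projection onto $W_A$, and put $V_A=\bigoplus_{B\subseteq A}W_B$. For $\alpha\in\mathbb N_0^n$, define
$$r_\alpha=\sum_k\phi_k(\xi^\alpha)\,[k,\alpha|_{e_k}].$$
Finally, put
$$R_A=\operatorname{span}\{r_\alpha:Z(\alpha)\subseteq A\},\qquad R=R_{[n]}.$$
If $Z(\alpha)\subseteq A$, then $r_\alpha$ is $\mathcal G_A$-measurable and lies in $V_A$. In particular, $R_A\subseteq V_A$.

**Lemma 6.** *Almost surely, the following holds for every $A\subseteq[n]$. If $v\in R$ and $p_Bv=0$ for all $B\supsetneq A$, then $p_Av\in p_AR_A$.*

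*Proof.* Fix $A$ and set
$$L(\xi)=\{p_Av:\ v\in R(\xi),\ p_Bv=0\text{ for all }B\supsetneq A\}.$$
Clearly $p_AR_A(\xi)\subseteq L(\xi)$. Fix $N\in\mathbb N$, and let $E_N$ be the finite-dimensional span of the symbols $[k,\beta]\in W_A$ with all $\beta_i\le N$.

The bounded function $d(\xi)=\dim(L(\xi)\cap E_N)$ is measurable. Indeed, it is the increasing limit, as $M\to\infty$, of the dimensions obtained by using only the $r_\alpha$ with $\alpha\in\{0,\dots,M\}^n$. Each of these has the form
$$\dim M_1(\ker M_2)=\operatorname{rank}\begin{pmatrix}M_1\\M_2\end{pmatrix}-\operatorname{rank}M_2$$
for finite matrices $M_1,M_2$ with measurable entries.

For $i\in A$, let $\theta_i$ be the identity of $\mathbb N_0$. For $i\notin A$, let $\theta_i:\mathbb N_0\to\mathbb N$ be an injection fixing $1,\dots,N$. The array $\xi'=(\xi_i^{\theta_i(j)})_{i,j}$ has the same law as $\xi$.

Write $\theta\beta=(\theta_i(\beta_i))_i$, and define a linear map $\Theta:V\to V$ by $\Theta[k,\beta]=[k,\theta\beta]$. We have $Z(\theta\beta)=Z(\beta)\cap A$ and $\Theta r_\alpha(\xi')=r_{\theta\alpha}(\xi)$. Consequently
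$$\Theta W_B\subseteq W_{A\cap B},\qquad \Theta R(\xi')\subseteq R_A(\xi),\qquad \Theta|_{E_N}=\mathrm{id}.$$

Take $w\in L(\xi')\cap E_N$, say $w=p_Av$ with $v\in R(\xi')$ and $p_Bv=0$ for $B\supsetneq A$. Then
$$p_A\Theta v=\sum_{B\supseteq A}\Theta p_Bv=\Theta w=w.$$
Since $\Theta v\in R_A(\xi)$, this proves
$$L(\xi')\cap E_N\ \subseteq\ \big(p_AR_A(\xi)\big)\cap E_N\ \subseteq\ L(\xi)\cap E_N.$$
Thus $d(\xi')\le d(\xi)$. These bounded variables have the same law, so they are equal almost surely. Both inclusions are then equalities. The lemma follows since $\bigcup_NE_N=W_A$. ∎

### Step 2: measurable right inverses

Call a random vector an **$A$-combination** if it has the form
$$\sum_{Z(\alpha)\subseteq A}c_\alpha r_\alpha,$$
where the $c_\alpha$ are $\mathcal G_A$-measurable and, for each $\xi$, only finitely many are nonzero. Such a vector is $\mathcal G_A$-measurable and lies in $R_A$.

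We construct a random linear map $s_A:W_A\to R_A$ such that
$$p_As_Aw=w\quad\text{for all }w\in p_AR_A,\tag{4}$$
and such that $s_Aw$ is an $A$-combination for each symbol $w\in W_A$.

Enumerate the $\alpha$ with $Z(\alpha)\subseteq A$, and keep $\alpha$ if $p_Ar_\alpha$ is not in the span of its predecessors. Next enumerate the symbols of $W_A$, and keep a symbol if it is not in the span of $p_AR_A$ and the preceding symbols. The kept vectors $p_Ar_\alpha$ and the kept symbols form a basis of $W_A$. Set $s_A(p_Ar_\alpha)=r_\alpha$ for kept $\alpha$, and $s_A=0$ on kept symbols. Then (4) holds.

Each decision is expressed by countably many rank conditions on finite $\mathcal G_A$-measurable matrices, so it is $\mathcal G_A$-measurable. For a fixed symbol $w$, the sample space is covered by countably many $\mathcal G_A$-events of the form "these finitely many vectors are kept, and their span contains $w$". On each such event, Cramer's rule gives the coordinates of $w$ in our basis as $\mathcal G_A$-measurable functions. Hence $s_Aw$ is an $A$-combination.

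### Step 3: elimination

List the subsets of $[n]$ as $A_1,\dots,A_{2^n}$ in order of nonincreasing cardinality. For $v\in V$, define
$$v_0=v,\qquad v_j=v_{j-1}-s_{A_j}p_{A_j}v_{j-1},\qquad Pv=v-v_{2^n}.$$
The random map $P$ is linear and has two further properties.

**(P1)** *Almost surely, $Pv=v$ for all $v\in R$.*

Work on the event of Lemma 6 and let $v\in R$. Clearly every $v_j$ lies in $R$. We show by induction that $p_{A_l}v_j=0$ for all $l\le j$.

All strict supersets of $A_j$ precede it in the list. So the induction hypothesis and Lemma 6 give $p_{A_j}v_{j-1}\in p_{A_j}R_{A_j}$, and (4) gives $p_{A_j}v_j=0$. The vector subtracted at step $j$ lies in $V_{A_j}$, and no $A_l$ with $l<j$ is a subset of $A_j$. The earlier components therefore remain zero. Hence $v_{2^n}=0$.

**(P2)** *For every deterministic $v\in V_B$, the vector $Pv$ is a $B$-combination.*

Suppose inductively that $v-v_{j-1}$ is a $B$-combination. Then $v_{j-1}$ is $\mathcal G_B$-measurable and lies in $V_B$. If $A_j\not\subseteq B$, then $p_{A_j}v_{j-1}=0$. If $A_j\subseteq B$, then $s_{A_j}p_{A_j}v_{j-1}$ is a pointwise finite sum of $A_j$-combinations with $\mathcal G_B$-measurable weights. In both cases $v-v_j$ is a $B$-combination.

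### Step 4: proof of Proposition 5

Let $0$ denote the zero multi-index. Since $[k,0]\in V_{e_k}$, property (P2) gives
$$P[k,0]=\sum_{Z(\alpha)\subseteq e_k}c_{k,\alpha}(\omega,x_{e_k})\,r_\alpha,$$
with measurable coefficients and pointwise finite sums. Apply (P1) to $r_0=\sum_k\phi_k(x)[k,0]$. Almost surely,
$$r_0=\sum_k\phi_k(x)\sum_{Z(\alpha)\subseteq e_k}c_{k,\alpha}(\omega,x_{e_k})\,r_\alpha.\tag{5}$$

By Fubini's theorem, we can fix $\omega$ so that the measurable set $G$ of those $x$ satisfying (5) has $m(G)=1$. If $Z(\alpha)\subseteq e_k$, the point $\xi^\alpha$ is now a measurable function of $x_{e_k}$ alone. Thus
$$U_kF(x_{e_k})=\sum_{Z(\alpha)\subseteq e_k}c_{k,\alpha}(\omega,x_{e_k})\,F(\xi^\alpha)$$
defines a measurable function on $X_{e_k}$, and (b) holds.

For any family $u$, the linear functional $[k,\beta]\mapsto u_k(\xi^\beta)$ sends $r_\alpha$ to $Tu(\xi^\alpha)$. Applying it to (5) shows that, for $x\in G$,
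$$\delta_x-\sum_k\phi_k(x)\sum_{Z(\alpha)\subseteq e_k}c_{k,\alpha}(\omega,x_{e_k})\,\delta_{\xi^\alpha}$$
is a cycle. That $F$ annihilates this cycle is exactly the identity in (a) at $x$. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** The implication 1⇒2 is trivial. For 2⇒3, pass to a subsequence converging on a measurable set $\Gamma$ of full measure. Each $Tu^j$ annihilates every cycle, and cycles are finitely supported. So $F$ annihilates those supported in $\Gamma$.

For 3⇒1, choose a product probability $m\gg\pi$. Apply Proposition 5 to the coefficients $1_\Gamma\phi_k$. If $\tau$ is a cycle for these coefficients, then $1_\Gamma\tau$ is a cycle for the original ones and is supported in $\Gamma$. Hence $1_\Gamma F$ annihilates $\tau$. With $u_k=U_k(1_\Gamma F)$, we obtain $F=Tu$ on $\Gamma\cap G$. This set has full $\pi$-measure because $\pi\ll m$.

For the last assertion, let $\Gamma$ be the set where $Tu^j\to F$, and put $\tilde u_k^j=U_k(1_\Gamma Tu^j)$. The same argument gives $T\tilde u^j=Tu^j$ on $\Gamma\cap G$. Proposition 5(b) gives $\tilde u_k^j\to u_k$ pointwise. ∎

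**Proof of Theorem 1.** The reduction to closedness follows [Cs]. Put $\rho=d\pi/d\gamma$ and $S=\{\rho>0\}$.

Let $\pi'\in\mathcal C_{\rm fin}$ and $0<t<1$. Using convexity of $s\log s$ on $S$, and computing directly on $S^c$, we get
$$H\big((1-t)\pi+t\pi'\,\big|\,\gamma\big)\le(1-t)H(\pi|\gamma)+tH(\pi'|\gamma)+\pi'(S^c)\,t\log t.$$
If $\pi'(S^c)>0$, this contradicts optimality for small $t$. So $\pi'(S)=1$.

Let $F=\log\rho$ on $S$ and $F=0$ elsewhere. Finite entropy gives $F\in L^1(\pi)$. The subspace
$$\mathcal B=\{Tu:u\text{ bounded and measurable}\}\subseteq L^1(\pi)$$
contains the constants. Suppose $h\in L^\infty(\pi)$ satisfies $\int h\psi\,d\pi=0$ for all $\psi\in\mathcal B$. Then $(1+th)\pi\in\mathcal C$ for small $|t|$, and
$$H\big((1+th)\pi\,\big|\,\gamma\big)=H(\pi|\gamma)+t\int hF\,d\pi+O(t^2).$$
Optimality forces $\int hF\,d\pi=0$. By the Hahn–Banach theorem, $F$ lies in the $L^1(\pi)$-closure of $\mathcal B$.

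Since $\pi\ll\gamma$, the measure $\pi$ is product-dominated. Theorem 2 gives $F=Tu$ $\pi$-a.e., that is, $\gamma$-a.e. on $S$. This is (1). ∎

**Remark (weak transport costs).** Suppose instead that $\pi$ minimizes $\Phi+H(\cdot|\gamma)$ over $\mathcal C$, with both terms finite. For example, $\Phi(\pi)=\int C(x,\pi_x)\,\mu(dx)$ may be a weak transport cost. Assume there is $c\in L^1(\pi)$ with
$$\Phi((1+th)\pi)=\Phi(\pi)+t\int ch\,d\pi+o(t)$$
for every $h$ as above. The same argument, applied to $F+c$, gives $d\pi/d\gamma=\exp(Tu-c)$ $\pi$-a.e. with measurable $u$.

## 4. Two marginals

We use the following standard fact. Write $[z]_t=\max(-t,\min(z,t))$.

**Lemma 7.** *Let $\pi'\ll\pi$ be probability measures of finite entropy relative to $\gamma$, and let $F=\log(d\pi/d\gamma)$. Then $F^+\in L^1(\pi')$ and $\int F\,d\pi'\le H(\pi'|\gamma)$.*

*Proof.* Let $\rho,\rho'$ be the densities with respect to $\gamma$. Then $F\le\log\rho'+\rho/\rho'-1$ holds $\pi'$-a.e. The right side is $\pi'$-integrable, with integral at most $H(\pi'|\gamma)$. ∎

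**Proof of Theorem 3, sufficiency.** Assume (2) and let $\pi'\in\mathcal C_{\rm fin}$. We have $b-a\ge0$ $\pi'$-a.e. and $\int(b-a)\,d\pi'=\int(b-a)\,d\pi=0$. So $\pi'$ is concentrated on $\{a=b\}$, and hence $\pi'\ll\pi$.

Now truncate as in [BP, N]. Put $F=f(x)+g(y)$ and $F_t=[f(x)]_t+[g(y)]_t$. Truncation is odd, nondecreasing and $1$-Lipschitz, so $F_t$ lies between $0$ and $F$. Also $F_t\to F$. Lemma 7, the reverse Fatou lemma and dominated convergence give
$$H(\pi'|\gamma)\ge\int F\,d\pi'\ge\limsup_{t\to\infty}\int F_t\,d\pi'=\lim_{t\to\infty}\int F_t\,d\pi=H(\pi|\gamma).$$

**Necessity.** Let $\pi$ be optimal. Put
$$q=\frac{d\gamma}{d(\mu\otimes\nu)},\qquad p=q\,\frac{d\pi}{d\gamma},\qquad D=\{q>0\},\qquad S=\{p>0\}\subseteq D.$$
Theorem 1 supplies $f$ and $g$ on $S$. It remains to find $a,b$ such that, a.e. on $D$, we have $a\le b$ with equality exactly on $S$.

Take independent $x_j\sim\mu$ and $y_j\sim\nu$, for $j\ge0$. Form a random directed graph on distinct labels $\mathsf x_j,\mathsf y_j$, with arrows
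$$\mathsf x_i\to\mathsf y_j\ \text{ if }(x_i,y_j)\in D,\qquad \mathsf y_j\to\mathsf x_i\ \text{ if }(x_i,y_j)\in S.$$
Write $w\rightsquigarrow v$ if there is a directed path from $w$ to $v$.

*Claim 1. Almost surely, $\mathsf x_i\to\mathsf y_j\rightsquigarrow\mathsf x_i$ implies $(x_i,y_j)\in S$.*

Suppose not. There are only countably many simple directed cycles of labels. After relabelling, there are therefore $\ell\ge2$, $\varepsilon>0$ and an event $E$ of positive probability on which
$$(x_1,y_1)\notin S,\qquad q(x_t,y_t)\ge\varepsilon,\qquad p(x_{t+1},y_t)\ge\varepsilon\qquad(1\le t\le\ell).$$
Here the index $\ell+1$ is read as $1$. Define
$$\pi'=\pi+\frac{\varepsilon}{\ell}\,\mathbb E\Big[1_E\sum_{t=1}^\ell\big(\delta_{(x_t,y_t)}-\delta_{(x_{t+1},y_t)}\big)\Big].$$
Each pair $(x_i,y_j)$ has law $\mu\otimes\nu$. Hence the subtracted measure is at most $\pi$ and the added measure is at most $\gamma$. The two have the same marginals. So $\pi'$ is a coupling with $\pi'\le\pi+\gamma$, and thus $\pi'\in\mathcal C_{\rm fin}$. But $\pi'(S^c)>0$, contradicting Theorem 1.

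*Claim 2. Almost surely, for all distinct vertices $w,v,z$ with $w\rightsquigarrow v$, some directed path from $w$ to $v$ avoids $z$.*

Delete $z$ and relabel the remaining vertices on its side, leaving $w$ and $v$ fixed. The resulting graph has the original law. So the event that a path avoiding $z$ exists has the same probability as the larger event $\{w\rightsquigarrow v\}$. This proves the claim.

Choose weights $\lambda_w>0$ summing to $1$, where $w$ ranges over the vertices with index at least $1$. For $v\in\{\mathsf x_0,\mathsf y_0\}$, set
$$\kappa(v)=\sum_w\lambda_w1_{\{w\rightsquigarrow v\}}.$$
Let $\omega=(x_j,y_j)_{j\ge1}$. By Claim 2, almost surely $\kappa(\mathsf x_0)$ can be computed with $\mathsf y_0$ deleted, and vice versa. Hence there are measurable $[0,1]$-valued functions $a,b$ with
$$\kappa(\mathsf x_0)=a(\omega,x_0),\qquad \kappa(\mathsf y_0)=b(\omega,y_0)\qquad\text{a.s.}$$

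The following statements hold almost surely. If $(x_0,y_0)\in D$, then $a\le b$. If $(x_0,y_0)\in S$, both arrows are present and $a=b$.

Conversely, suppose $(x_0,y_0)\in D$ and $a=b$. Then every vertex of positive index that reaches $\mathsf y_0$ also reaches $\mathsf x_0$. Since $\int p(x,y)\,\mu(dx)=1$ for $\nu$-a.e. $y$, there is almost surely an $i\ge1$ with $(x_i,y_0)\in S$. This $\mathsf x_i$ reaches $\mathsf y_0$, hence also $\mathsf x_0$. Therefore
$$\mathsf x_0\to\mathsf y_0\to\mathsf x_i\rightsquigarrow\mathsf x_0,$$
and Claim 1 gives $(x_0,y_0)\in S$. Fixing a typical $\omega$ by Fubini's theorem completes the proof. ∎

## 5. Proof of Theorem 4

**(a)** Put
$$F=Tu,\qquad F_t=\sum_k[u_k(x_{e_k})]_t,\qquad E_t=\Big\{\max_k|u_k(x_{e_k})|\le t\Big\}.$$
We have $F_t=F$ on $E_t$ and $|F_t|\le Kt$ everywhere. Hence every $\pi'\in\mathcal C_{\rm fin}$ satisfies
$$\Big|\int F_t\,d\pi'-\int_{E_t}F\,d\pi'\Big|\le Kt\sum_k\mu_k(|u_k|>t).$$
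The integral $\int F_t\,d\pi'$ does not depend on $\pi'$. Since $\pi'\ll\pi$, Lemma 7 gives $F^+\in L^1(\pi')$, so $\int_{E_t}F\,d\pi'\to\int F\,d\pi'\in[-\infty,\infty)$.

Letting $t\to\infty$ along a sequence realizing (3), and using Lemma 7 again, we obtain
$$H(\pi|\gamma)=\int F\,d\pi=\int F\,d\pi'\le H(\pi'|\gamma).$$

**(b)** We start from a known dyadic example showing that three marginals need not determine the mean of the sum [S, PRWW]. Let $s(x)=x_1+x_2+x_3$ and
$$Q_0=\sum_{j\ge0}2^{-j-1}\delta_{(2^j,\,2^j,\,-2^{j+1})},\qquad
Q_1=\sum_{j\ge0}2^{-j-2}\big(\delta_{(2^{j+1},\,1,\,-2^{j+1})}+\delta_{(1,\,2^{j+1},\,-2^{j+1})}\big).$$
Under both measures, each of the first two coordinates equals $2^j$ with probability $2^{-j-1}$, and the third equals $-2^{j+1}$ with that probability. However, $s=0$ under $Q_0$ and $s=1$ under $Q_1$. In the maximum norm, both measures give $\{\|x\|>t\}$ mass at most $2/t$.

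For $z\in\mathbb Z^3$, define $\Lambda_z(x)=a_zx+b_z$ as follows.

- If $s(z)\le0$, let $a_z=1-s(z)$ and $b_z=z-a_z(1,1,-2)$.
- If $s(z)\ge1$, let $a_z=s(z)$ and $b_z=z-a_z(2,1,-2)$.

In both cases $(\Lambda_z)_\#Q_0$ lives on $\{s\le0\}$, the measure $(\Lambda_z)_\#Q_1$ lives on $\{s\ge1\}$, and one of them charges $z$.

Choose $w_z>0$ with $\sum_zw_z(a_z+\|b_z\|)<\infty$, and set
$$\sigma=\sum_zw_z\,(\Lambda_z)_\#(Q_1-Q_0).$$
This finite signed measure has zero marginals. It is strictly positive at every point of $\{s\ge1\}$ and strictly negative at every other point.

On the supports of $Q_0$ and $Q_1$ we have $|s(\Lambda_zx)|\le a_z$ and $\|\Lambda_zx\|\le(a_z+\|b_z\|)\|x\|$. Therefore
$$\int|s|\,d|\sigma|<\infty,\qquad \sup_{t>0}\,t\,|\sigma|(\|x\|>t)<\infty.\tag{6}$$

Let $F=s-\frac12$. The function $e^F-1$ has the same sign as $\sigma$ and is bounded away from zero. For a suitable $c>0$,
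$$\gamma=\frac{c\,\sigma}{e^F-1}$$
is thus a probability measure with full support. Put $\pi=e^F\gamma=\gamma+c\sigma$. Then $\pi\neq\gamma$ is a probability measure with the same marginals. Both measures are bounded by a multiple of $|\sigma|$. So (6) gives the tail bound, and also $H(\pi|\gamma)=\int F\,d\pi<\infty$. ∎

## 6. Sharpness of Theorem 1

### Potentials need not be integrable

Nutz and Wiesel [NW, Theorem 2.4] consider martingale couplings on $\mathbb R$ with $\gamma=\mu\otimes\nu$. They assume that some finite-entropy martingale coupling is equivalent to $\gamma$. Under an additional support condition, they obtain a log-density $f(x)+g(y)+h(x)(y-x)$ with $f\in L^1(\mu)$ and $g\in L^1(\nu)$. They leave open whether their theorem holds without the support condition. It does not.

Let $\mu$ be centered, with finite first moment and infinite second moment. Put $\pi(dx,dy)=\mu(dx)\,N(x,1)(dy)$. Its second marginal $\nu$ has a density $q$ with $0<q\le1$. Comparison with the density $\frac12e^{-|y|}$ gives
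$$0\le-\int\log q\,d\nu\le\log2+\int|y|\,d\nu<\infty.$$
The martingale coupling $\pi$ is equivalent to $\gamma=\mu\otimes\nu$. It has finite entropy, since its log-density is
$$F(x,y)=-\tfrac12(y-x)^2-\log q(y)+\text{const}.$$

Following an idea from [BNT], we use the identity
$$(y-x)^2=\int_{\mathbb R}\big(|y-t|-|x-t|-\operatorname{sgn}(x-t)(y-x)\big)\,dt,$$
whose integrand is nonnegative. For every martingale coupling $\pi'$ of $\mu$ and $\nu$, Tonelli's theorem gives
$$\int(y-x)^2\,d\pi'=\int_{\mathbb R}\Big(\int|y-t|\,\nu(dy)-\int|x-t|\,\mu(dx)\Big)dt.$$
This is independent of $\pi'$, so it equals $1$. Thus $\int F\,d\pi'=H(\pi|\gamma)$, and $\pi$ is optimal by Lemma 7.

Suppose $F=f(x)+g(y)+h(x)(y-x)$ $\gamma$-a.e. Fixing a typical $x$ shows that $g(y)+y^2/2+\log q(y)$ is $\nu$-a.e. affine. Since $\nu$ has infinite second moment, $g\notin L^1(\nu)$.

### Product domination cannot be dropped

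This phenomenon is known [BL, RT2]. Here is a short example.

Let $\mu=\nu$ be uniform on $\mathbb R/\mathbb Z$ and let $\vartheta$ be irrational. Let $\pi_0$ and $\pi_1$ be the couplings on the graphs $y=x$ and $y=x+\vartheta$, and put $\pi=\frac12(\pi_0+\pi_1)$. Define
$$F(x,x)=0,\qquad F(x,x+\vartheta)=1_{[0,1/2)}(x)-\tfrac12,$$
and let $\gamma$ be proportional to $e^{-F}\pi$.

Every coupling $\pi'\ll\gamma$ has the form $(1-w(x))\pi_0+w(x)\pi_1$, with $w$ invariant under rotation by $\vartheta$. By ergodicity $w$ is constant, so $\int F\,d\pi'=0$. Hence $H(\pi'|\gamma)=H(\pi'|\pi)+\text{const}$, and $\pi$ is optimal.

Measurable potentials would give a measurable $g$ with $g(x+\vartheta)-g(x)=\pm\frac12$ a.e. Composing $g$ with the standard character of $\mathbb R/\mathbb Z$ yields a complex function $\psi$ with $|\psi|=1$ and $\psi(x+\vartheta)=-\psi(x)$. Since $\vartheta$ is irrational, all Fourier coefficients of $\psi$ vanish, a contradiction.
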